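\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of stable-like heat kernel estimates]{A short proof of the heat kernel estimates for non-symmetric stable-like processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a stable-like operator of order $\alpha\in(0,2)$ on $\Rd$ with jump kernel $n(x,h)|h|^{-d-\alpha}$, where $n$ is H\"older continuous in $x$ and need not be symmetric or continuous in $h$. For $\alpha>1$, a bounded measurable drift is allowed. We give a short, self-contained proof of the two-sided heat kernel estimates for $\cL$, and of the gradient estimate for $\alpha>1$, which are due to P.~Jin and to Z.-Q.~Chen and X.~Zhang. The parametrix series is identified with the transition density by an argument of Bass--Perkins type, so $\cL$ is never applied to the series. The off-diagonal lower bound is deduced from the upper bound by means of one bump function.
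\end{abstract}

\maketitle

\section{Introduction}

The density of a rotationally symmetric $\alpha$-stable process in $\Rd$ is comparable to $t|x|^{-d-\alpha}\wedge t^{-d/\alpha}$, see \cite{BG}. The same bounds hold for many processes whose jump intensity depends on the position. They were obtained by Kolokoltsov \cite{Ko} under smoothness assumptions, and by Chen and Kumagai \cite{CK} for processes given by symmetric Dirichlet forms. Chen and Zhang \cite{CZ16} treated jump kernels $n(x,h)|h|^{-d-\alpha}$ that are H\"older continuous in $x$ and even in $h$. Evenness was then removed by Jin \cite{Jin} and, independently, by Chen and Zhang \cite{CZ18}. For later extensions see \cite{GS,CZ23,MZ}.

The purpose of this paper is to give a short proof of the main theorem of \cite{Jin}. Fix $d\ge1$ and $\alpha\in(0,2)$, put $\chi_{\alpha}(h):=\one_{\alpha>1}+\one_{\alpha=1}\one_{\{|h|\le1\}}$, and let
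\begin{align*}
\cL f(x)&:=\int_{\Rd\setminus\{0\}}\left[f(x+h)-f(x)-\chi_{\alpha}(h)h\cdot\nabla f(x)\right]\frac{n(x,h)}{|h|^{d+\alpha}}\dd h\\
&\qquad+\one_{\alpha>1}b(x)\cdot\nabla f(x).
\end{align*}
The coefficients $n:\Rd\times\Rd\to\mathbb{R}$ and $b:\Rd\to\Rd$ are measurable and subject to the following conditions.

\begin{assumption}\label{ass:n}
For some constants $\kappa_0,\kappa_1,\kappa_2>0$ and $\theta\in(0,1)$,
\[
\kappa_0\le n(x,h)\le\kappa_1,\qquad |n(x,h)-n(y,h)|\le\kappa_2|x-y|^{\theta},\qquad x,y,h\in\Rd.
\]
If $\alpha=1$, then also $\int_{|h|=r}n(x,h)h\,\dd S_r(h)=0$ for all $x\in\Rd$ and $r>0$, with $\dd S_r$ denoting surface measure.
\end{assumption}

\begin{assumption}\label{ass:b}
The drift satisfies $\sup_{x}|b(x)|\le\kappa_3$ for some constant $\kappa_3>0$.
\end{assumption}

Under these assumptions, for each $x\in\Rd$ the martingale problem for $\cL$ has exactly one solution $\bfL^x$ starting from $x$, see \cite[Proposition 3]{MP}. As in \cite{Jin}, this fact defines the process to be studied. Our proof applies to any choice of solutions, and uses neither their uniqueness nor the Markov property.

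\begin{thm}[\cite{Jin}; see also \cite{CZ18}]\label{thm:main}
Under Assumptions \ref{ass:n} and \ref{ass:b}, there is a continuous function $l$ on $(0,\infty)\times\Rd\times\Rd$ such that $l(t,x,\cdot)$ is the density of $X_t$ under $\bfL^x$ for all $t>0$ and $x\in\Rd$, where $X$ is the canonical process. Given $T>0$, we have for $0<t\le T$ and $x,y\in\Rd$,
\[
C_1^{-1}\left(\frac{t}{|x-y|^{d+\alpha}}\wedge t^{-d/\alpha}\right)\le l(t,x,y)\le C_1\left(\frac{t}{|x-y|^{d+\alpha}}\wedge t^{-d/\alpha}\right)
\]
and, if $1<\alpha<2$,
\[
|\nabla_x l(t,x,y)|\le C_2t^{-1/\alpha}\left(\frac{t}{|x-y|^{d+\alpha}}\wedge t^{-d/\alpha}\right).
\]
The constants $C_1,C_2>1$ depend only on $d,\alpha,\kappa_0,\kappa_1,\kappa_2,\theta,\kappa_3$ and $T$.
\end{thm}

Like the earlier proofs, ours is based on Levi's parametrix series. It is shorter for two main reasons.

The first concerns the identification of the series with the transition density. In \cite{CZ16,Jin,CZ18} one shows that the series solves the backward equation. This takes H\"older estimates for the iterated error kernel, estimates for differences of fractional derivatives of the frozen densities, and the differentiation of singular volume potentials. In \cite{Jin,CZ18} the drift is added afterwards by a second perturbation series. We instead insert the frozen density, which is smooth, into the martingale problem. The law of $X_t$ then satisfies the same Volterra equation as the series, and the two coincide by a contraction in total variation. Only the size of the error kernel has to be estimated, so the measurable drift can be put into it from the start. The test function and the contraction argument are those of Bass and Perkins \cite{BP}, who used them to prove uniqueness for diffusions. Their method was linked to parametrix expansions by Menozzi \cite{Me}, used for stable driven equations in \cite{HM}, and developed into a way of obtaining densities by Frikha and Li \cite{FL}. A different way around the regularity of the series is the method of approximate fundamental solutions \cite{KK,KKS}.

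The second concerns the off-diagonal lower bound, which is proved in \cite{CZ16,Jin} with exit time estimates, the L\'evy system and the strong Markov property. We use none of these. If $\phi\ge0$ is a bump function near $y$, then $\cL\phi$ is positive off the support of $\phi$, a fact familiar from the regularity theory of non-local equations (cf.\ \cite{Si}). The upper bound shows that, for a short time, the support itself contributes little to the mean of $\cL\phi(X_s)$. Dynkin's formula then gives the lower bound.

The auxiliary estimates are of a known type, and we prove them all. Lemma \ref{lem:conv} is a variant of the convolution inequalities in \cite{BJ} and \cite[Lemma 2.1]{CZ16}. For the frozen densities we separate small and large jumps, as in \cite{Wa,Sz} and \cite[Section 2]{CZ18}. We cut the L\'evy density at a fixed height rather than at a fixed radius, so that the lower bound comes from a single term of the compound Poisson series. The longer arguments of \cite{CZ18} yield more than Theorem \ref{thm:main}, for instance fractional derivative estimates, and we do not recover those results.

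Section 2 contains notation and two elementary lemmas, and Section 3 deals with coefficients that do not depend on $x$. The transition density for small times is obtained in Section 4. In Section 5 we prove the lower bound and pass to arbitrary times.

Unless stated otherwise, constants are positive and depend only on $d$, $\alpha$, $\theta$ and $\kappa_0,\dots,\kappa_3$. We write $A\lesssim B$ if $A\le CB$ for such a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants $c_1,c_2,\dots$ are local to each proof.

\section{Preliminaries}

\subsection{Notation}

From now on Assumptions \ref{ass:n} and \ref{ass:b} are in force, and we set $b:=0$ if $\alpha\le1$. Open balls are denoted by $B_r(x)$, with $B_r:=B_r(0)$, and $\|\cdot\|$ is the supremum norm. We write $\bfE^x$ for the expectation under the measure $\bfL^x$ on $D([0,\infty);\Rd)$. All we need from the martingale problem is Dynkin's formula
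\begin{equation}\label{eq:dynkin}
\bfE^x[f(X_t)]=f(x)+\int_0^t\bfE^x[\cL f(X_s)]\,\dd s,\qquad f\in C_b^2(\Rd).
\end{equation}
By linearity it holds for complex $f$, in particular for $e_u(x):=e^{iu\cdot x}$, $u\in\Rd$.

For $t>0$ and $x\in\Rd$ let
\[
\varrho_t(x):=t\big(t^{1/\alpha}+|x|\big)^{-d-\alpha}\asymp\frac{t}{|x|^{d+\alpha}}\wedge t^{-d/\alpha}.
\]
We have
\begin{equation}\label{eq:rho}
\varrho_t(x)=t^{-d/\alpha}\varrho_1(t^{-1/\alpha}x),\qquad \varrho_1(x+h)\le(1+|h|)^{d+\alpha}\varrho_1(x).
\end{equation}

\subsection{Rescaling}

Call $k:\Rd\to\mathbb{R}$ \emph{admissible} if it is bounded and measurable and, when $\alpha=1$, satisfies $\int_{|h|=r}k(h)h\,\dd S_r(h)=0$ for all $r>0$. No sign condition is imposed, so both $n(x,\cdot)$ and $n(x,\cdot)-n(y,\cdot)$ are admissible. For admissible $k$ put
\begin{equation}\label{eq:Ak}
\cA_kf(x):=\int_{\Rd\setminus\{0\}}\left[f(x+h)-f(x)-\chi_{\alpha}(h)h\cdot\nabla f(x)\right]\frac{k(h)}{|h|^{d+\alpha}}\dd h.
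\end{equation}
For $r>0$ the function $k(r\,\cdot)$ is again admissible, and
\begin{equation}\label{eq:scale}
(\cA_kf)(rx)=r^{-\alpha}\cA_{k(r\,\cdot)}[f(r\,\cdot)](x).
\end{equation}
To see this, substitute $rh$ for $h$. The substitution changes $\chi_\alpha$ only if $\alpha=1$. In that case the change takes place on an annulus centered at $0$, over which $hk(rh)|h|^{-d-1}$ integrates to zero.

\subsection{Two inequalities}

Set $\beta:=\theta\wedge(\alpha/2)$ if $\alpha\le1$, and $\beta:=\theta\wedge(\alpha-1)$ if $\alpha>1$. Thus $0<\beta<\alpha$. For $\eta\in\{0,\beta\}$ define
\[
H_t^{\eta}(x):=w_\eta\big(t^{1/\alpha}+|x|\big),\qquad w_\eta(r):=(r^{\eta}\wedge1)\,r^{-d-\alpha}.
\]
Then $\varrho_t=tH_t^0$, and
\begin{equation}\label{eq:H}
t^{\beta/\alpha}H_t^0\le H_t^\beta\le H_t^0,\qquad 0<t\le1.
\end{equation}
Moreover, for all $t>0$,
\begin{equation}\label{eq:mass}
\int_{\Rd}H_t^\eta(x)\,\dd x\le\int_{\Rd}\big(t^{1/\alpha}+|x|\big)^{\eta-d-\alpha}\dd x\lesssim t^{\eta/\alpha-1}.
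\end{equation}

\begin{lem}\label{lem:conv}
For $\eta,\eta'\in\{0,\beta\}$ and $0<s<t$,
\[
H_s^{\eta}*H_{t-s}^{\eta'}\lesssim(t-s)^{\eta'/\alpha-1}H_t^{\eta}+s^{\eta/\alpha-1}H_t^{\eta'}.
\]
In particular, $\varrho_1*\varrho_1\lesssim\varrho_1$.
\end{lem}

\begin{proof}
Let $a:=2^{-1-1/\alpha}$. For any $x,z\in\Rd$, one of the numbers $s^{1/\alpha}+|z|$ and $(t-s)^{1/\alpha}+|x-z|$ is at least $a(t^{1/\alpha}+|x|)$. Since $w_\eta$ is decreasing and $w_\eta(ar)\le a^{-d-\alpha}w_\eta(r)$, and likewise for $w_{\eta'}$, it follows that
\[
H_s^\eta(z)H_{t-s}^{\eta'}(x-z)\lesssim H_t^\eta(x)H_{t-s}^{\eta'}(x-z)+H_s^\eta(z)H_t^{\eta'}(x).
\]
Integrate in $z$ and use \eqref{eq:mass}. For the last claim take $\eta=\eta'=0$, $s=1$ and $t=2$.
\end{proof}

\begin{lem}\label{lem:A}
Let $k$ be admissible, $t>0$, and either $W\equiv1$ or $W=\varrho_t$. If a real or complex $C^2$ function $f$ satisfies $|\nabla^jf|\le t^{-j/\alpha}W$ for $j=0,1,2$, then
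\[
|\cA_kf|\lesssim\|k\|\,t^{-1}W.
\]
\end{lem}

\begin{proof}
By \eqref{eq:rho} and \eqref{eq:scale} with $r=t^{1/\alpha}$, we may assume $t=1$. For $|h|\le1$, Taylor's formula and \eqref{eq:rho} bound the bracket in \eqref{eq:Ak} by a constant times $|h|W(x)$ if $\alpha<1$, and by a constant times $|h|^2W(x)$ if $\alpha\ge1$. For $|h|>1$ the bracket is bounded by $W(x+h)+(1+\one_{\alpha>1}|h|)W(x)$. Integration against $|h|^{-d-\alpha}\dd h$ gives $|\cA_kf|\lesssim\|k\|(W+W*\varrho_1)$. For both choices of $W$ we have $W*\varrho_1\lesssim W$.
\end{proof}

Define the symbol $\psi_k$ by $\cA_ke_u=-\psi_k(u)e_u$, that is,
\[
\psi_k(u)=\int_{\Rd\setminus\{0\}}\big(1-e^{iu\cdot h}+i\chi_\alpha(h)u\cdot h\big)\frac{k(h)}{|h|^{d+\alpha}}\dd h.
\]
Lemma \ref{lem:A} with $f=e_u$, $W\equiv1$ and $t=|u|^{-\alpha}$ shows that
\begin{equation}\label{eq:psi-up}
|\psi_k(u)|\lesssim\|k\|\,|u|^\alpha.
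\end{equation}

\section{Density estimates for stable-like L\'evy processes}

In this section $k$ is admissible and $\kappa_0\le k\le\kappa_1$. Then
\begin{equation}\label{eq:psi-low}
\Re\psi_k(u)\ge\kappa_0\int_{\Rd\setminus\{0\}}\frac{1-\cos(u\cdot h)}{|h|^{d+\alpha}}\dd h=C_3|u|^\alpha
\end{equation}
with a constant $C_3>0$. Hence the L\'evy process with exponent $\psi_k$ has the smooth densities
\[
f_t^k(x):=\frac1{(2\pi)^d}\int_{\Rd}e^{-iu\cdot x-t\psi_k(u)}\dd u,\qquad t>0.
\]

\begin{prop}\label{prop:levy}
For all $t>0$ we have $f_t^k\asymp\varrho_t$ and $|\nabla^jf_t^k|\lesssim t^{-j/\alpha}\varrho_t$, $j=1,2$.
\end{prop}

\begin{proof}
With $r=t^{1/\alpha}$, \eqref{eq:scale} gives $t\psi_k(u)=\psi_{k(r\,\cdot)}(ru)$, and so $f_t^k(x)=r^{-d}f_1^{k(r\,\cdot)}(x/r)$. It is therefore enough to treat $t=1$.

Split the L\'evy density $K(h):=k(h)|h|^{-d-\alpha}$ into
\[
K_0:=(K-\kappa_1)^+\qquad\text{and}\qquad K_1:=K\wedge\kappa_1.
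\]
Then $K_0$ vanishes outside $B_1$, while $K_1\asymp\varrho_1$ and $\lambda:=\int K_1\,\dd h\lesssim1$. Correspondingly,
\[
\psi_k(u)=\Psi(u)+\int(1-e^{iu\cdot h})K_1(h)\,\dd h,
\]
where
\[
\Psi(u):=iv\cdot u+\int(1-e^{iu\cdot h}+iu\cdot h)K_0(h)\,\dd h.
\]
Here $v=-\int hK_0\,\dd h$ if $\alpha<1$, and $v=\int h\chi_\alpha K_1\,\dd h$ if $\alpha\ge1$. In both cases $|v|\lesssim1$.

Since $\int|h|^mK_0\,\dd h\le\int_{B_1}|h|^2K\,\dd h\lesssim1$ for $m\ge2$, every partial derivative of $\Psi$ of positive order is $\lesssim1+|u|$ in modulus. Also $\Re\Psi(u)\ge C_3|u|^\alpha-2\lambda$ by \eqref{eq:psi-low}. Thus $e^{-\Psi}$ is a Schwartz function, and each of its seminorms is bounded uniformly in $k$. By the L\'evy--Khintchine formula it is also a characteristic function. The corresponding probability density $g$ is then a Schwartz function with seminorms bounded uniformly in $k$. In particular, $|\nabla^jg|\lesssim\varrho_1$ for $j=0,1,2$.

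The remaining part of $\psi_k$ is a compound Poisson exponent, so
\[
f_1^k=e^{-\lambda}\Big(g+\sum_{m=1}^\infty\frac{g*K_1^{*m}}{m!}\Big).
\]
By Lemma \ref{lem:conv}, $|\nabla^jg|*K_1^{*m}\le c_1^{m+1}\varrho_1$ for $j=0,1,2$. Summing over $m$ proves the upper bounds. For the lower bound, use $g\lesssim\varrho_1$ to choose a constant $c_2$ with $\int_{|z|\le c_2}g\,\dd z\ge1/2$, and keep only the term $m=1$. By \eqref{eq:rho},
\[
f_1^k(x)\gtrsim\int_{|z|\le c_2}g(z)\varrho_1(x-z)\,\dd z\gtrsim\varrho_1(x).\qedhere
\]
\end{proof}

Take $k\equiv\kappa_0$. Since $(f^k_{t/N})^{*N}=f_t^k$, the proposition provides a constant $C_4>1$ such that
\begin{equation}\label{eq:rhoN}
C_4^{-N}\varrho_t\le(\varrho_{t/N})^{*N}\le C_4^{N}\varrho_t,\qquad t>0,\ N\in\mathbb{N}.
\end{equation}

\section{Transition density of the process for small times}

Write $\psi^y$ and $f_t^y$ for $\psi_k$ and $f_t^k$ with $k=n(y,\cdot)$. Since $\psi_k$ is linear in $k$, \eqref{eq:psi-up} and \eqref{eq:psi-low} give
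\begin{equation}\label{eq:psi-y}
|\psi^x(u)-\psi^y(u)|\lesssim(|x-y|^\theta\wedge1)|u|^\alpha,\qquad\Re\psi^y(u)\ge C_3|u|^\alpha.
\end{equation}
For $(t,x,y)\in(0,1]\times\Rd\times\Rd$, define the parametrix
\begin{equation}\label{eq:q}
q(t,x,y):=f_t^y(y-x)=\frac1{(2\pi)^d}\int_{\Rd}e^{iu\cdot(x-y)-t\psi^y(u)}\dd u
\end{equation}
and the error kernel
\begin{align}
F(t,x,y)&:=\cA_{n(x,\cdot)-n(y,\cdot)}[q(t,\cdot,y)](x)+b(x)\cdot\nabla_xq(t,x,y)\nonumber\\
&\phantom{:}=\frac1{(2\pi)^d}\int_{\Rd}\big[\psi^y(u)-\psi^x(u)+ib(x)\cdot u\big]e^{iu\cdot(x-y)-t\psi^y(u)}\dd u.\label{eq:F}
\end{align}
The second expression for $F$ follows from \eqref{eq:q} and Fubini's theorem. For a kernel $G(t,x,y)$ we use the notation
\begin{align*}
G_t\phi(x)&:=\int_{\Rd}G(t,x,y)\phi(y)\,\dd y,\\
G\otimes F(t,x,y)&:=\int_0^t\int_{\Rd}G(s,x,z)F(t-s,z,y)\,\dd z\,\dd s.
\end{align*}

\begin{lem}\label{lem:qF}
\emph{(i)} The kernels $q$ and $\nabla_xq$ are jointly continuous. The kernel $F$ is measurable, and it is continuous in $(t,y)$ for each fixed $x$.

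\emph{(ii)} We have $|F(t,x,y)|\lesssim H_t^\beta(x-y)$. Consequently, there is a constant $C_5$ such that $\|F_t\phi\|\le C_5t^{\beta/\alpha-1}\|\phi\|$ for all bounded measurable $\phi$.

\emph{(iii)} If $\phi\in C_c(\Rd)$, then $q_t\phi\to\phi$ boundedly and pointwise as $t\downarrow0$.
\end{lem}

\begin{proof}
(i) Apply dominated convergence in \eqref{eq:q} and \eqref{eq:F}, using \eqref{eq:psi-y}.

(ii) We have $\|n(x,\cdot)-n(y,\cdot)\|\lesssim|x-y|^\beta\wedge1$, and $\cA_k$ commutes with translations. So Proposition \ref{prop:levy} and Lemma \ref{lem:A} yield
\[
|F(t,x,y)|\lesssim\big[(|x-y|^\beta\wedge1)+\one_{\alpha>1}t^{(\alpha-1)/\alpha}\big]H_t^0(x-y)\lesssim H_t^\beta(x-y).
\]
In the last step we used \eqref{eq:H} and the choice of $\beta$. The bound on $F_t\phi$ follows from \eqref{eq:mass}.

(iii) Boundedness follows from $q(t,x,y)\lesssim\varrho_t(x-y)$. By \eqref{eq:psi-y},
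\[
\|f_t^y-f_t^x\|\lesssim|x-y|^\theta\int_{\Rd}t|u|^\alpha e^{-C_3t|u|^\alpha}\dd u\lesssim|x-y|^\theta t^{-d/\alpha}.
\]
We also know that $f_t^x,f_t^y\lesssim\varrho_t$ and that $f_t^x$ has integral one. Substituting $y=x+t^{1/\alpha}z$, we obtain
\begin{align*}
|q_t\phi(x)-\phi(x)|&\le\|\phi\|\int|f_t^y-f_t^x|(y-x)\,\dd y+\int f_t^x(y-x)|\phi(y)-\phi(x)|\,\dd y\\
&\lesssim\|\phi\|\int\big(t^{\theta/\alpha}|z|^\theta\big)\wedge\varrho_1(z)\,\dd z+\int\varrho_1(z)|\phi(x+t^{1/\alpha}z)-\phi(x)|\,\dd z.
\end{align*}
Both integrals tend to $0$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:tensor}
There is a constant $C_6$ with the following property. Let $\gamma\ge\beta/\alpha$ and $\eta\in\{0,\beta\}$, and let $G$ be a continuous kernel on $(0,1]\times\Rd\times\Rd$, scalar or vector valued, with $|G(t,x,y)|\le t^\gamma H_t^\eta(x-y)$. Then $G\otimes F$ is continuous, and
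\[
|G|\otimes|F|(t,x,y)\le C_6t^{\gamma+\eta/\alpha}H_t^\beta(x-y).
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:qF}(ii) and \ref{lem:conv},
\begin{align}
&\int_{\Rd}|G(s,x,z)F(t-s,z,y)|\,\dd z\nonumber\\
&\qquad\lesssim t^\gamma(t-s)^{\beta/\alpha-1}H_t^\eta(x-y)+s^{\gamma+\eta/\alpha-1}H_t^\beta(x-y).\label{eq:inner}
\end{align}
The integral of the right-hand side over $s\in(0,t)$ is at most
\[
\frac{\alpha}{\beta}\,t^\gamma\big(t^{\beta/\alpha}H_t^\eta+t^{\eta/\alpha}H_t^\beta\big)(x-y).
\]
Since $t^{\beta/\alpha}H_t^\eta\le t^{\eta/\alpha}H_t^\beta$ by \eqref{eq:H}, the estimate follows.

For the continuity, write $G\otimes F=t\int_0^1I_\sigma\,\dd\sigma$ with
\[
I_\sigma(t,x,y):=\int_{\Rd}G(\sigma t,x,z)F((1-\sigma)t,z,y)\,\dd z,
\]
and let $(t,x,y)$ range over a compact subset of $(0,1]\times\Rd\times\Rd$. For fixed $\sigma\in(0,1)$, the integrand is continuous in $(t,x,y)$ and bounded by a multiple of $\varrho_1(z)$. So $I_\sigma$ is continuous. By \eqref{eq:inner}, $|I_\sigma|$ is bounded by a fixed multiple of $(1-\sigma)^{\beta/\alpha-1}+\sigma^{\gamma-1}$, and dominated convergence applies once more.
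\end{proof}

Fix a constant $t_0\in(0,1/2]$ so small that
\begin{equation}\label{eq:t0}
C_6t_0^{\beta/\alpha}\le\frac12\qquad\text{and}\qquad C_5\int_0^{t_0}s^{\beta/\alpha-1}\dd s\le\frac12.
\end{equation}

\begin{prop}\label{prop:series}
There is a continuous kernel $p$ on $(0,t_0]\times\Rd\times\Rd$ such that $p=q+p\otimes F$ and
\begin{equation}\label{eq:p-q}
|p(t,x,y)-q(t,x,y)|\lesssim\Big(\big(t^{1/\alpha}+|x-y|\big)^\beta\wedge1\Big)\varrho_t(x-y).
\end{equation}
In particular, $|p(t,x,y)|\lesssim\varrho_t(x-y)$. If $\alpha>1$, then $\nabla_xp$ exists, is jointly continuous, and satisfies $|\nabla_xp(t,x,y)|\lesssim t^{-1/\alpha}\varrho_t(x-y)$.
\end{prop}

\begin{proof}
Let $j=0$ if $\alpha\le1$, and $j\in\{0,1\}$ if $\alpha>1$. Then $1-j/\alpha\ge\beta/\alpha$. Define
\[
G^{j,0}:=\nabla_x^jq,\qquad G^{j,m+1}:=G^{j,m}\otimes F,\quad m\ge0.
\]
Proposition \ref{prop:levy} gives $|G^{j,0}(t,x,y)|\le c_1t^{1-j/\alpha}H_t^0(x-y)$. Apply Lemma \ref{lem:tensor}, first with $\eta=0$ and then repeatedly with $\eta=\beta$. We find that every $G^{j,m}$ is continuous, and that for $m\ge1$,
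\[
|G^{j,m}(t,x,y)|\le c_1C_6\big(C_6t^{\beta/\alpha}\big)^{m-1}t^{1-j/\alpha}H_t^\beta(x-y).
\]
By \eqref{eq:t0}, the series $G^j:=\sum_{m\ge0}G^{j,m}$ converges locally uniformly for $t\le t_0$, and
\[
|G^j-\nabla_x^jq|(t,x,y)\lesssim t^{1-j/\alpha}H_t^\beta(x-y).
\]
Hence $p:=G^0$ is continuous and satisfies \eqref{eq:p-q}. Summing the recursion gives $p=q+p\otimes F$.

If $\alpha>1$, the identity
\[
G^{0,m}(t,x+h,y)-G^{0,m}(t,x,y)=\int_0^1h\cdot G^{1,m}(t,x+\sigma h,y)\,\dd\sigma
\]
holds for $m=0$, and passes from $m$ to $m+1$ by Fubini's theorem. Summing over $m$ and using the continuity of $G^1$, we get $\nabla_xp=G^1$. The gradient bound now follows from $H_t^\beta\le H_t^0$.
\end{proof}

We now identify $p$ with the transition density, by a parabolic version of the argument in \cite[Section 3]{BP}.

\begin{prop}\label{prop:ident}
For all $x\in\Rd$, $a\ge0$, $0<t\le t_0$ and bounded measurable $\phi$,
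\[
\bfE^x[\phi(X_{a+t})]=\bfE^x[p_t\phi(X_a)].
\]
\end{prop}

\begin{proof}
Put $Y_s:=X_{a+s}$.

\emph{Step 1.} We show that for $\phi\in C_c(\Rd)$ and $0<t\le t_0$,
\begin{equation}\label{eq:duhamel}
\bfE^x[\phi(Y_t)]=\bfE^x[q_t\phi(Y_0)]+\int_0^t\bfE^x[F_{t-s}\phi(Y_s)]\,\dd s.
\end{equation}
Fix $y\in\Rd$ and $\varepsilon\in(0,1/2)$. By \eqref{eq:dynkin}, the function $s\mapsto\bfE^x[e_u(Y_s)]$ is absolutely continuous, and its derivative is $\bfE^x[(ib(Y_s)\cdot u-\psi^{Y_s}(u))e_u(Y_s)]$ almost everywhere. The product rule therefore gives
\begin{align*}
&e^{-\varepsilon\psi^y(u)}\bfE^x[e_u(Y_t)]-e^{-(t+\varepsilon)\psi^y(u)}\bfE^x[e_u(Y_0)]\\
&\qquad=\int_0^te^{-(t+\varepsilon-s)\psi^y(u)}\,\bfE^x\Big[\big(\psi^y(u)-\psi^{Y_s}(u)+ib(Y_s)\cdot u\big)e_u(Y_s)\Big]\dd s.
\end{align*}
Multiply by $(2\pi)^{-d}e^{-iu\cdot y}$ and integrate in $u$. By \eqref{eq:psi-y}, all integrands are bounded by a multiple of $(1+|u|^2)e^{-C_3\varepsilon|u|^\alpha}$, so Fubini's theorem applies. In view of \eqref{eq:q} and \eqref{eq:F}, the result is
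\[
\bfE^x[q(\varepsilon,Y_t,y)]=\bfE^x[q(t+\varepsilon,Y_0,y)]+\int_0^t\bfE^x[F(t+\varepsilon-s,Y_s,y)]\,\dd s.
\]
The kernels appearing here are bounded, and integration against $\phi(y)\,\dd y$ yields
\[
\bfE^x[q_\varepsilon\phi(Y_t)]=\bfE^x[q_{t+\varepsilon}\phi(Y_0)]+\int_0^t\bfE^x[F_{t+\varepsilon-s}\phi(Y_s)]\,\dd s.
\]
Let $\varepsilon\downarrow0$. By Lemma \ref{lem:qF}, $q_\varepsilon\phi\to\phi$ and $q_{t+\varepsilon}\phi\to q_t\phi$ boundedly and pointwise. For $s<t$ the same lemma shows that $F_{t+\varepsilon-s}\phi\to F_{t-s}\phi$ pointwise, with $\|F_{t+\varepsilon-s}\phi\|\le C_5(t-s)^{\beta/\alpha-1}\|\phi\|$. Dominated convergence gives \eqref{eq:duhamel}.

\emph{Step 2.} Define signed measures $\nu_t$, $0<t\le t_0$, by
\[
\nu_t(\phi):=\bfE^x[\phi(Y_t)]-\bfE^x[p_t\phi(Y_0)].
\]
Let $M$ be the supremum of their total variation norms. It is finite because $|p(t,x,y)|\lesssim\varrho_t(x-y)$. The equation $p=q+p\otimes F$ implies
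\[
p_t\phi=q_t\phi+\int_0^tp_s(F_{t-s}\phi)\,\dd s.
\]
Evaluate this at $Y_0$, take expectations, and subtract from \eqref{eq:duhamel}. For $\phi\in C_c(\Rd)$ we obtain, by \eqref{eq:t0},
\[
|\nu_t(\phi)|=\Big|\int_0^t\nu_s(F_{t-s}\phi)\,\dd s\Big|\le MC_5\|\phi\|\int_0^t(t-s)^{\beta/\alpha-1}\dd s\le\frac M2\|\phi\|.
\]
Thus $M\le M/2$, and so $M=0$.
\end{proof}

The case $a=0$ shows that $p(t,x,\cdot)$ is the density of $X_t$ under $\bfL^x$. Being continuous, $p$ is therefore non-negative. The case $a>0$ then gives
\begin{equation}\label{eq:CK}
p(a+t,x,y)=\bfE^x[p(t,X_a,y)],\qquad a,t>0,\ a+t\le t_0,
\end{equation}
for almost every $y$, and hence for every $y$, since both sides are continuous in $y$.

\section{Proof of Theorem \ref{thm:main}}

It remains to bound $p$ from below and to remove the restriction on $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the lower bound near the diagonal.} Proposition \ref{prop:levy} gives $q(t,x,y)\gtrsim\varrho_t(x-y)$. So by \eqref{eq:p-q} there is a constant $\delta\in(0,t_0^{1/\alpha}]$ such that
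\begin{equation}\label{eq:near}
p(t,x,y)\gtrsim\varrho_t(x-y)\qquad\text{whenever }t^{1/\alpha}+|x-y|\le\delta.
\end{equation}

\emph{Step 2: the lower bound off the diagonal.} Let $t_1:=(\delta/3)^\alpha$. We claim that
\begin{equation}\label{eq:small}
p(t,x,y)\asymp\varrho_t(x-y),\qquad0<t\le t_1,\ x,y\in\Rd.
\end{equation}
Put $r:=t^{1/\alpha}\le\delta/3$ and $R:=|x-y|$. By Proposition \ref{prop:series} and \eqref{eq:near}, only the lower bound for $R>2r$ is in question.

Fix $\phi_0\in C_c^\infty(B_1)$ with $\one_{B_{1/2}}\le\phi_0\le1$, and let $\phi(z):=\phi_0((z-y)/r)$. By Lemma \ref{lem:A},
\[
\|\cL\phi\|\lesssim t^{-1}+\one_{\alpha>1}t^{-1/\alpha}\lesssim t^{-1}.
\]
For $z\notin B_r(y)$, both $\phi(z)$ and $\nabla\phi(z)$ vanish, so that
\[
\cL\phi(z)=\int_{\Rd}\phi(z+h)\frac{n(z,h)}{|h|^{d+\alpha}}\dd h\ge0.
\]
The ball $B_r(x)$ is disjoint from $B_r(y)$. For $z\in B_r(x)$ the last integral is $\gtrsim r^dR^{-d-\alpha}$, because $|h|\le2R$ whenever $z+h\in B_{r/2}(y)$.

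Now let $0<s\le t$. By \eqref{eq:near},
\[
\bfL^x(X_s\in B_r(x))\gtrsim\int_{|z|<s^{1/\alpha}}\varrho_s(z)\,\dd z\gtrsim1.
\]
On $B_r(y)$ the distance to $x$ is at least $R/2$, so the upper bound for $p$ gives
\[
\bfL^x(X_s\in B_r(y))\lesssim s\,r^dR^{-d-\alpha}.
\]
Combining these estimates with those for $\cL\phi$, we find constants $c_1,c_2$ such that
\[
\bfE^x[\cL\phi(X_s)]\ge\Big(c_1-c_2\frac st\Big)r^dR^{-d-\alpha},\qquad0<s\le t.
\]
Set $\varepsilon:=\frac12\big(1\wedge(c_1/c_2)\big)$. Then \eqref{eq:dynkin} yields
\[
\bfE^x[\phi(X_{\varepsilon t})]\ge\frac{c_1\varepsilon}{2}\,t\,r^dR^{-d-\alpha}.
\]
Finally, $p((1-\varepsilon)t,z,y)\gtrsim r^{-d}\phi(z)$ for all $z$. Indeed, this follows from \eqref{eq:near} if $z\in B_r(y)$, and from $p\ge0$ otherwise. By \eqref{eq:CK},
\[
p(t,x,y)=\bfE^x[p((1-\varepsilon)t,X_{\varepsilon t},y)]\gtrsim r^{-d}\,\bfE^x[\phi(X_{\varepsilon t})]\gtrsim tR^{-d-\alpha}\ge\varrho_t(x-y).
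\]
This proves \eqref{eq:small}.

\emph{Step 3: arbitrary times.} Given $T>0$, let $N$ be the least integer with $N\ge2$ and $Nt_1\ge T$. For $0<t\le T$ put $z_0:=x$, $z_N:=y$ and
\[
l(t,x,y):=\int_{(\Rd)^{N-1}}\prod_{i=1}^Np(t/N,z_{i-1},z_i)\,\dd z_1\cdots\dd z_{N-1}.
\]
Applying Proposition \ref{prop:ident} $N$ times, we see that $l(t,x,\cdot)$ is the density of $X_t$ under $\bfL^x$.

When $(t,x,y)$ ranges over a compact subset of $(0,T]\times\Rd\times\Rd$, the integrand is bounded by a multiple of the integrable function $\varrho_1(z_1)\prod_{i=2}^{N-1}\varrho_1(z_i-z_{i-1})$. If $\alpha>1$, the same is true of its gradient in $x$. Hence $l$ is jointly continuous, and for $\alpha>1$ it may be differentiated in $x$ under the integral sign. Since a law has at most one continuous density, the functions obtained for different $T$ agree, and $l$ is defined for all $t>0$.

By \eqref{eq:small} and \eqref{eq:rhoN}, there is a constant $c_3>1$ such that
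\[
c_3^{-N}\varrho_t(x-y)\le l(t,x,y)\le c_3^N\varrho_t(x-y),\qquad0<t\le T.
\]
If $\alpha>1$, we use the gradient bound of Proposition \ref{prop:series} for the first factor of the integrand, and obtain in the same way
\[
|\nabla_xl(t,x,y)|\le c_4^N(t/N)^{-1/\alpha}\varrho_t(x-y),\qquad0<t\le T.
\]
Since $\varrho_t(x)\asymp t|x|^{-d-\alpha}\wedge t^{-d/\alpha}$ and $N$ depends only on $T$ and $t_1$, these are the asserted estimates.
\end{proof}

\end{document}
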